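\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\x}{\mathbf x}

\begin{document}
\title{Surjectivity of the eigenvalue map for tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex tensor of order $m+1$ and dimension $n\geq 2$ has $nm^{n-1}$ eigenvalues. Ye and Hu found the formats in which a generic multiset of this size is the spectrum of a tensor, and asked when every multiset is. We prove that this happens if and only if $m=1$, or $n=2$, or $(n,m)=(3,2),\ (4,2),\ (3,3)$. In each of these formats, with the possible exception of $(3,3)$, a multiset invariant under complex conjugation is the spectrum of a real tensor. In every format, we determine the number of eigenvalues that can be prescribed arbitrarily up to an error of $(n-1)^2$.
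\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\mathbb T(\C^n,m+1)$ denote the space of complex tensors of order $m+1$ and dimension $n$, where $m\geq 1$ and $n\geq 2$. The eigenvalues of such a tensor, in the sense of Lim \cite{l05} and Qi \cite{q05}, are the roots of a monic polynomial of degree
\[
N=nm^{n-1}.
\]
Sending a tensor to the multiset of these roots defines the eigenvalue map
\[
\phi:\mathbb T(\C^n,m+1)\rightarrow \C^N/\mathfrak S(N).
\]
For $m=1$, diagonal matrices show that $\phi$ is surjective. For $m\geq 2$, a diagonal tensor has at most $n$ distinct eigenvalues, and there is no evident substitute for this argument. The basic question in the inverse eigenvalue problem for tensors, posed by Ye and Hu \cite{yh17}, is therefore:
\[
\textit{for which $(n,m)$ is every multiset of $N$ complex numbers the spectrum of a tensor?}
\]

Ye and Hu solved the generic form of the problem. They proved that $\phi$ is dominant exactly when $m=1$, $n=2$, or $(n,m)=(3,2),(4,2),(3,3)$ \cite[Theorem~1.1]{yh17}, treating the last three formats by computer. For $m\geq2$ they obtained surjectivity only when $(n,m)=(2,2)$, from a theorem of Friedland \cite{f77} and a further computer calculation. They also observed that this method fails for $(n,m)=(2,3)$, because the nilpotent tensors, those with no eigenvalue other than zero, form too large a variety \cite[Section~5.3]{yh17}. Galuppi, Gesmundo, Turatti and Venturello \cite{ggtv} later studied the fibres of $\phi$, and proved their finiteness for symmetric tensors when $n=2$, $m\geq2$ and when $(n,m)=(3,2)$. We know of no further format in which surjectivity has been established.

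This article answers the question in all formats.

\begin{theorem}[Surjectivity Theorem]\label{thm:main}
The eigenvalue map $\phi:\mathbb T(\C^n,m+1)\rightarrow\C^N/\mathfrak S(N)$ is surjective if and only if
\begin{equation}\label{list}
m=1,\ \text{or }n=2,\ \text{or }(n,m)=(3,2),\ (4,2),\ (3,3).
\end{equation}
Moreover, if $m=1$, or $n=2$, or $(n,m)=(3,2),(4,2)$, then every multiset in $\C^N/\mathfrak S(N)$ that is invariant under complex conjugation is the spectrum of a real tensor.
\end{theorem}

\begin{proof}
Companion matrices settle the case $m=1$. Condition \eqref{list} is necessary by Proposition~\ref{prop:necessary}. Its sufficiency and the statement on real tensors are contained in Propositions~\ref{prop:n2}, \ref{prop:32}, \ref{prop:33} and \ref{prop:42}.
\end{proof}

Outside the list \eqref{list}, one can still prescribe a part of the spectrum. Let $k(n,m)$ be the largest $k$ such that every multiset of $k$ complex numbers is contained, with its multiplicities, in the spectrum of some tensor in $\mathbb T(\C^n,m+1)$. We prove the following in Section~\ref{sec:remarks}.

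\begin{theorem}[Partial spectra]\label{thm:partial}
For all $m\geq 1$ and $n\geq 2$,
\[
n\binom{n+m-1}{m}-n(n-1)\ \leq\ k(n,m)\ \leq\ n\binom{n+m-1}{m}-(n-1).
\]
\end{theorem}

By homogeneity, it is enough to realize all spectra close to zero. We may thus work near a single nilpotent tensor, and the size of the whole nilpotent variety plays no role. This idea comes from the nilpotent-Jacobian method of Drew, Johnson, Olesky and van den Driessche for sign patterns of matrices \cite{djod00}. In the three exceptional formats our nilpotent tensors have several eigenvectors, so the Jacobian of the coefficients of the characteristic polynomial does not have full rank there. We replace it by a condition on the local equations at the separate eigenvectors. A finite symmetry group then reduces this condition to a few determinants, all small enough to be evaluated by hand.

\section{Preliminaries}\label{sec:preliminary}

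\subsection{Eigenvalues of tensors}
Let $V$ be the space of column vectors $f=(f_1,\dots,f_n)^{\mathsf T}$ of forms of degree $m$ in $\x=(x_1,\dots,x_n)^{\mathsf T}$. Its dimension is $n\binom{n+m-1}{m}$. A tensor $(t_{ii_1\dots i_m})$ determines the element of $V$ given by
\[
f_i(\x)=\sum_{i_1,\dots,i_m}t_{ii_1\dots i_m}x_{i_1}\cdots x_{i_m}.
\]
Every $f\in V$ arises in this way, and a real $f$ arises from a real tensor. The eigenvalues depend only on $f$, so we refer to the elements of $V$ as tensors too. Put
\[
\x^{[m]}=(x_1^m,\dots,x_n^m)^{\mathsf T},\qquad F_f(\x,\lambda)=\lambda\x^{[m]}-f(\x).
\]

\begin{definition}[\cite{l05,q05}]
A number $\lambda\in\C$ is an eigenvalue of $f$ if $F_f(\x,\lambda)=0$ for some $\x\neq 0$. The characteristic polynomial $\chi_f(\lambda)$ is the resultant of the $n$ components of $F_f$ with respect to $\x$. The spectrum of $f$ is the multiset of roots of $\chi_f$.
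\end{definition}

We use the following standard facts \cite{q05,hhlq13}. The polynomial $\chi_f$ is monic of degree $N$, its coefficients are polynomials in $f$, its roots are exactly the eigenvalues of $f$, and
\begin{equation}\label{scaling}
\chi_{\varepsilon f}(\varepsilon\lambda)=\varepsilon^N\chi_f(\lambda)\qquad(\varepsilon\in\C).
\end{equation}

\subsection{A local criterion}
Write $R_e=\C[\lambda]/(\lambda^e)$, and let $\Pi_k$ be the space of polynomials in $\lambda$ of degree at most $k$, or its image in $R_e$. Angle brackets denote linear spans over $\C$. The product of two subspaces of $R_e$ is the span of the products of their elements. We write $\partial_\x$ for the Jacobian matrix with respect to $\x$.

\begin{definition}\label{def:jet}
A jet of length $e$ of a tensor $f$ consists of a column $\xi\in R_e^n$ and a row $\ell\in R_e^n$, both nonzero at $\lambda=0$, such that
\[
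F_f(\xi,\lambda)=0\quad\text{and}\quad \ell\cdot\partial_\x F_f(\xi,\lambda)=0\quad\text{over }R_e,\qquad \operatorname{rank}\partial_\x f(\xi(0))=n-1.
\]
Its variation map is the linear map $\Lambda:V\rightarrow R_e$ given by $\Lambda(g)=\ell\cdot g(\xi)$.
\end{definition}

\begin{proposition}[Local criterion]\label{prop:criterion}
Suppose that $f^0\in V$ has jets of lengths $e_1,\dots,e_r$ whose variation maps together give a surjection
\[
(\Lambda_1,\dots,\Lambda_r):V\rightarrow R_{e_1}\oplus\dots\oplus R_{e_r}.
\]
Then every monic polynomial $p$ of degree $e_1+\dots+e_r$ divides $\chi_f$ for some $f\in V$. If $f^0$, the jets and $p$ are real, and at most one $e_j$ is odd, then $f$ can be chosen real.
\end{proposition}

\begin{proof}
We begin with the usual Lyapunov--Schmidt reduction at one jet $(\xi,\ell)$, of length $e$. Multiplying $\xi$ by a unit of $R_e$ gives another jet and multiplies $\Lambda$ by a unit. So we may assume that $\xi_a=1$ for some index $a$. Choose $b$ with $\ell_b(0)\neq0$.

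By Euler's identity and the rank condition, the kernel of $\partial_\x f^0(\xi(0))$ is spanned by $\xi(0)$. Its left kernel is spanned by $\ell(0)$. Hence its adjugate is a nonzero multiple of $\xi(0)\ell(0)$, and deleting row $b$ and column $a$ leaves an invertible matrix. The implicit function theorem now gives holomorphic functions $\eta(\lambda,f)\in\C^n$ and $G(\lambda,f)\in\C$ near $(0,f^0)$ with
\begin{equation}\label{reduction}
\eta_a=1,\qquad \eta(0,f^0)=\xi(0),\qquad F_f(\eta(\lambda,f),\lambda)=G(\lambda,f)\,\mathbf e_b,
\end{equation}
where $\mathbf e_b$ is the $b$th standard basis vector. In particular, every zero of $G(\cdot,f)$ is an eigenvalue of $f$.

The uniqueness in Hensel's lemma, applied to the equations with index different from $b$, shows that $\eta(\lambda,f^0)=\xi$ in $R_e^n$. Thus $G(\lambda,f^0)=0$ in $R_e$. Differentiate \eqref{reduction} at $f^0$ in a direction $g\in V$, and multiply on the left by $\ell$. The term containing the derivative of $\eta$ vanishes, and we obtain
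\begin{equation}\label{derivative}
\ell_b\cdot\partial_gG(\lambda,f^0)=-\Lambda(g)\quad\text{in }R_e.
\end{equation}

Fix a small $\delta>0$. For $f$ near $f^0$ and a monic polynomial $q$ of degree $e$ near $\lambda^e$, put
\[
I_k(f,q)=\frac1{2\pi i}\oint_{|\lambda|=\delta}\frac{\lambda^kG(\lambda,f)}{q(\lambda)}\,d\lambda\qquad(0\leq k<e).
\]
These functions are holomorphic. If they all vanish and $q$ is squarefree, then $G(\cdot,f)$ vanishes at the roots of $q$, by the residue theorem and the invertibility of the Vandermonde matrix. For $q=\lambda^e$, they are the first $e$ Taylor coefficients of $G(\cdot,f)$.

Carry out this construction for each of the $r$ jets, with polynomials $q_1,\dots,q_r$. All the resulting integrals vanish at $(f^0,\lambda^{e_1},\dots,\lambda^{e_r})$. By \eqref{derivative} and the hypothesis, their joint derivative with respect to $f$ is surjective there. A second application of the implicit function theorem gives a continuous map $(q_1,\dots,q_r)\mapsto f$, defined near $(\lambda^{e_1},\dots,\lambda^{e_r})$, along which all the integrals vanish. If $q_1\cdots q_r$ is squarefree, then each of its roots is an eigenvalue of $f$, and so
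\begin{equation}\label{divides}
q_1\cdots q_r\ \text{ divides }\ \chi_f.
\end{equation}
Such tuples are dense, and the remainder in a division by a monic polynomial is continuous. Therefore \eqref{divides} holds throughout the neighbourhood.

Now factor $p=p_1\cdots p_r$ with $p_j$ monic of degree $e_j$. For small $\varepsilon>0$, we can apply \eqref{divides} to $q_j(\lambda)=\varepsilon^{e_j}p_j(\lambda/\varepsilon)$. By \eqref{scaling}, $p$ divides $\chi_{f/\varepsilon}$.

In the real case the integrals are real for real arguments, and their derivative with respect to $f$ is a real matrix of full row rank. So the real implicit function theorem applies. The factors $p_j$ can be taken real, since $p$ is a product of real quadratics and at most one linear factor.
\end{proof}

We shall produce several jets from one by symmetry. For an invertible monomial matrix $h$, let $h^{[m]}$ be its entrywise $m$th power, so that $(h\x)^{[m]}=h^{[m]}\x^{[m]}$. Such matrices act on $V$ by
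\[
g^h(\x)=(h^{[m]})^{-1}g(h\x).
\]
For a character $\psi$ of a finite abelian group $H$ of monomial matrices, put
\[
V_\psi=\{g\in V: g^h=\psi(h)g\ \text{for all }h\in H\}.
\]

\begin{lemma}\label{lemma:symmetry}
Let $f^0$ be fixed by $H$ and have a jet of length $e=N/|H|$, with variation map $\Lambda$. Suppose that $\Lambda(V_\psi)=R_e$ for every character $\psi$ of $H$. Then every monic polynomial of degree $N$ is a characteristic polynomial. If $f^0$, the jet and $H$ are real and $e$ is even, then every real monic polynomial of degree $N$ is the characteristic polynomial of a real tensor.
\end{lemma}

\begin{proof}
Let $(\xi,\ell)$ be the jet. For $h\in H$ we have $F_{f^0}(h\x,\lambda)=h^{[m]}F_{f^0}(\x,\lambda)$. Hence $(h\xi,\ell(h^{[m]})^{-1})$ is also a jet, with variation map $g\mapsto\Lambda(g^h)$. Together these $|H|$ maps send $g\in V_\psi$ to $(\psi(h)\Lambda(g))_{h\in H}$. The characters form a basis of the functions on $H$, so the joint map is surjective. Apply Proposition~\ref{prop:criterion}.
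\end{proof}

\subsection{Necessary conditions}
One direction of Theorem~\ref{thm:main} is the dimension count of Ye and Hu.

\begin{proposition}[{\cite[Section~2.3]{yh17}}]\label{prop:necessary}
If $\phi$ is surjective, then \eqref{list} holds.
\end{proposition}

\begin{proof}
The polynomial map $f\mapsto\chi_f$ can only be surjective if $\dim V\geq N$. For $m\geq2$, the ratio
\[
\frac{\dim V}{N}=\prod_{j=1}^{n-1}\Big(\frac1j+\frac1m\Big)
\]
is nonincreasing in $m$ and in $n\geq2$. At $(n,m)=(3,4),(4,3),(5,2)$ it equals $15/16$, $20/27$, $15/16$. It is therefore less than one outside the list \eqref{list}.
\end{proof}

\section{Tensors with dimension $n=2$}\label{sec:two}

\subsection{A jet of full length}
With a view to Sylvester matrices, we allow in this section the binary forms $f_1,f_2$ to have different degrees $m_1,m_2\geq1$. Put $e=m_1+m_2$ and
\[
F_f=(\lambda x^{m_1}-f_1,\ \lambda y^{m_2}-f_2)^{\mathsf T}.
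\]
Let $M_f$ be the $e\times e$ Sylvester matrix, consisting of $m_2$ shifted rows of coefficients of $f_1$ followed by $m_1$ shifted rows of coefficients of $f_2$. The resultant of $F_f$ is $\chi_f(\lambda)=\det(\lambda I-M_f)$. Definition~\ref{def:jet} makes sense in this setting. Equality of the degrees was used in the proof of Proposition~\ref{prop:criterion} only to normalize $\xi$, so that proposition applies to jets with $\xi_1=1$.

\begin{lemma}\label{lemma:n2}
There is a real pair $f^0$ with a real jet of length $e$ such that $\xi_1=1$ and the variation map is surjective.
\end{lemma}

\begin{proof}
Write
\begin{equation}\label{laurent}
z^{-m_2}(z-1)^e=A(z)-B(z),\qquad A\in\mathbb R[z],\quad B\in\mathbb R[z^{-1}],\quad A(1)=B(1)=0,
\end{equation}
and take $f^0_1=x^{m_1}A(y/x)$ and $f^0_2=y^{m_2}B(y/x)$. We have
\[
A'(1)=\sum_{j=0}^{m_1-1}(-1)^j(m_1-j)\binom ej=(-1)^{m_1-1}\binom{e-2}{m_1-1}\neq0,
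\]
because the sum is the coefficient of $z^{m_1-1}$ in $(1-z)^e(1-z)^{-2}$. Thus $\lambda=A(z)$ identifies $R_e$ with $\C[z]/((z-1)^e)$, compatibly with the real structures. In this ring $A'$ is a unit, and \eqref{laurent} gives
\[
B=\lambda,\qquad A'-B'=e(z-1)^{e-1}.
\]

Put $\xi=(1,z)^{\mathsf T}$ and $\ell=(B',-z^{-m_2}A')$. Then $F_{f^0}(\xi,\lambda)=0$, and
\[
\partial_yF_{f^0}(\xi,\lambda)=-(A',z^{m_2}B')^{\mathsf T}.
\]
This column is annihilated by $\ell$ and is nonzero at $\lambda=0$. By Euler's identity, the other column of the Jacobian matrix is $-z$ times this one. Hence $(\xi,\ell)$ is a jet, with
\[
\Lambda(g)=B'g_1(1,z)-A'z^{-m_2}g_2(1,z).
\]
Modulo $(z-1)^{e-1}$, the image of $\Lambda$ is $A'\langle z^{-m_2},\dots,z^{m_1}\rangle$, which is the whole quotient ring. Finally, $\Lambda(x^{m_1},y^{m_2})=-e(z-1)^{e-1}$. So $\Lambda$ is surjective.
\end{proof}

\subsection{Tensors and Sylvester matrices}
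Lemma~\ref{lemma:n2} and Proposition~\ref{prop:criterion} with $r=1$ yield the next result. For generic complex polynomials it was obtained in \cite[Section~3]{yh17}.

\begin{proposition}\label{prop:n2}
For all $m_1,m_2\geq1$, every monic polynomial $p$ of degree $m_1+m_2$ is the characteristic polynomial of a Sylvester matrix of type $(m_1,m_2)$. In particular, every monic polynomial $p$ of degree $2m$ is the characteristic polynomial of a tensor in $\mathbb T(\C^2,m+1)$. If $p$ is real, the matrix and the tensor can be chosen real.
\end{proposition}

\section{The Exceptional Cases}\label{sec:exceptional}
We apply Lemma~\ref{lemma:symmetry} with cyclic groups of orders $2$, $3$ and $4$, corresponding to the factorizations $12=2\cdot6$, $27=3\cdot9$ and $32=4\cdot8$ of $N$.

\subsection{Tensors in companion form}\label{sec:companion}
Let $P$ be an invertible matrix, and let $\mathbf s=P^{-1}\x^{[m]}$. Any system
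\[
E=\lambda\mathbf s-\widetilde f(\x),\qquad \widetilde f\in V,
\]
equals $P^{-1}F_{f^0}$ for the tensor $f^0=P\widetilde f$. We may therefore check the conditions of Definition~\ref{def:jet} on $E$, using the row $l=\ell P$. Writing tensors as $Pg$, the variation map becomes $g\mapsto l\cdot g(\xi)$, and $h^{[m]}$ is replaced by $P^{-1}h^{[m]}P$ in the action of $h$. We use these coordinates throughout the section.

For $n=3$ we denote the variables by $x,y,z$ and use the following construction. Suppose that
\[
A_j=P_{j0}+P_{j1}\lambda+P_{j2}\lambda^2\quad(j=1,2,3),\qquad D=d_0+d_1\lambda+d_2\lambda^2+\lambda^3
\]
all have constant term $1$, that $P=(P_{jk})$ is invertible, and that $\x^\beta$ is a monomial of degree $m$ with
\begin{equation}\label{identity}
A_1^{\beta_1}A_2^{\beta_2}A_3^{\beta_3}=D^m\quad\text{in }R_e.
\end{equation}
With $(s_0,s_1,s_2)^{\mathsf T}=P^{-1}\x^{[m]}$, consider the system
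\begin{equation}\label{companion}
E_1=\lambda s_0-s_1,\qquad E_2=\lambda s_1-s_2,\qquad E_3=\lambda s_2+d_0s_0+d_1s_1+d_2s_2-\x^\beta.
\end{equation}

\begin{lemma}\label{lemma:companion}
The system \eqref{companion} has a jet of length $e$ given by
\[
\xi_j=A_j^{1/m},\qquad l=(\lambda^2-\lambda\Phi_2-\Phi_1,\ \lambda-\Phi_2,\ 1),\qquad\text{where}\quad \Phi_k=\frac Dm\sum_{j=1}^3\frac{\beta_jP_{jk}}{A_j}-d_k,
\]
and the roots are taken with constant term $1$. Moreover, $\xi^\beta=D$.
\end{lemma}

\begin{proof}
Taking $m$th roots in \eqref{identity} gives $\xi^\beta=D$. Since $s_k(\xi)=\lambda^k$, the system vanishes at $\xi$. The functions $s_0,s_1,s_2$ are local coordinates at $\xi(0)=(1,1,1)^{\mathsf T}$. In these coordinates the Jacobian matrix of $E$ at $\xi$ is
\[
\begin{bmatrix}\lambda&-1&0\\0&\lambda&-1\\-\Phi_0&-\Phi_1&\lambda-\Phi_2\end{bmatrix}.
\]
It is annihilated by $l$, since $\Phi_0+\lambda\Phi_1+\lambda^2\Phi_2=\lambda^3$. Its first two rows are independent at $\lambda=0$.
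\end{proof}

We are free to multiply $l$ by a unit. Likewise, multiplying a subspace by a unit does not affect whether it equals $R_e$.

\subsection{Third order three dimensional tensors}

\begin{proposition}\label{prop:32}
Every monic polynomial of degree $12$ is the characteristic polynomial of a tensor in $\mathbb T(\C^3,3)$. If the polynomial is real, the tensor can be chosen real.
\end{proposition}

\begin{proof}
Take $e=6$, $\x^\beta=xy$ and
\[
A_1=1-\lambda^2,\qquad A_2=1-2\lambda+2\lambda^2,\qquad A_3=1,\qquad D=1-\lambda+\lambda^3.
\]
The $A_j$ are linearly independent, and $D^2-A_1A_2=\lambda^6$. So Lemma~\ref{lemma:companion} gives a real jet. After multiplication by $2D$, its row is $(l_1,l_2,2D)$, where
\[
l_1=\lambda-2\lambda^2+2\lambda^5,\qquad l_2=-1+2\lambda^2+2\lambda^4.
\]
The tensor is fixed by the group $H$ generated by $\operatorname{diag}(1,1,-1)$.

The invariant monomials $x^2,y^2,z^2,xy$ span $\Pi_3$ when evaluated at $\xi$. For the trivial character, $\Lambda(V_\psi)$ thus contains $D\Pi_3+l_2\Pi_3$. The polynomials $D$ and $l_2=2\lambda D+4\lambda^2-2\lambda-1$ are coprime, as $D$ is irreducible over $\mathbb Q$. Their degrees are $3$ and $4$, so $D\Pi_3+l_2\Pi_2=\Pi_6$. Hence $\Lambda(V_\psi)=R_6$.

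The monomials for the other character are $xz$ and $yz$, and their values at $\xi$ are in the ratio $A_1:D$. Up to a unit, $\Lambda(V_\psi)$ is therefore spanned by $A_1D,\ A_1l_2,\ A_1l_1,\ D^2,\ Dl_2,\ Dl_1$. In the basis $1,\lambda,\dots,\lambda^5$, these are the rows of
\[
\begin{bmatrix}
1&-1&-1&2&0&-1\\
-1&0&3&0&0&0\\
0&1&-2&-1&2&2\\
1&-2&1&2&-2&0\\
-1&1&2&-3&2&0\\
0&1&-3&2&1&0
\end{bmatrix}.
\]
The determinant is $-2$. Both statements now follow from Lemma~\ref{lemma:symmetry}.
\end{proof}

\subsection{Fourth order three dimensional tensors}

\begin{proposition}\label{prop:33}
Every monic polynomial of degree $27$ is the characteristic polynomial of a tensor in $\mathbb T(\C^3,4)$.
\end{proposition}

\begin{proof}
\emph{The jet.} Let $\omega$ be a primitive cube root of unity. Choose numbers $\kappa,c,a$ with
\[
\kappa^3=9\kappa+9,\qquad c^3=3,\qquad ac=\kappa,
\]
so that $a^3=3+3\kappa$. Write $t=\lambda^3$. Take $e=9$, $\x^\beta=xyz$, $D=1+t$ and
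\[
A_1=1+a\lambda+c\lambda^2,\qquad A_2(\lambda)=A_1(\omega\lambda),\qquad A_3(\lambda)=A_1(\omega^2\lambda).
\]
The $A_j$ are linearly independent because $ac\neq0$, and
\[
A_1A_2A_3=1+(a^3-3ac)t+c^3t^2=1+3t+3t^2=D^3-\lambda^9.
\]
Thus Lemma~\ref{lemma:companion} applies. We have
\begin{equation}\label{product}
A_2A_3=(1-\kappa t)+(c^2t-a)\lambda+(a^2-c)\lambda^2,
\end{equation}
and replacing $\lambda$ by $\omega\lambda$ and by $\omega^2\lambda$ gives $A_1A_3$ and $A_1A_2$, respectively. It follows that
\[
D^2\Phi_1=(3+2\kappa)\lambda^2,\qquad D^2\Phi_2=(3t-\kappa)\lambda.
\]
After multiplication by $D^2$, the row of the jet is therefore $(\lambda^2L_2,\lambda L_1,L_0)$, where
\[
L_0=1+2t+t^2,\qquad L_1=1+\kappa-t+t^2,\qquad L_2=-2-\kappa-t+t^2.
\]

The tensor is fixed by the group $H$ generated by $\operatorname{diag}(1,\omega,\omega^2)$. The three spaces $V_\psi$ consist of the triples of forms from
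\[
\langle x^3,y^3,z^3,xyz\rangle,\qquad \langle x^2y,y^2z,z^2x\rangle,\qquad \langle x^2z,y^2x,z^2y\rangle,
\]
respectively. We treat them in turn, using the decomposition
\[
R_9=R\oplus\lambda R\oplus\lambda^2R,\qquad R=\C[t]/(t^3).
\]

\emph{The first character.} Here $\Lambda(V_\psi)=\langle L_0,\lambda L_1,\lambda^2L_2\rangle\,\Pi_3$. This is the direct sum of
\[
\langle L_0,tL_0,tL_1,tL_2\rangle,\qquad \lambda\langle L_0,L_1,tL_1,tL_2\rangle,\qquad \lambda^2\langle L_0,L_1,L_2,tL_2\rangle.
\]
Since $L_1-L_2=3+2\kappa\neq0$, the first two spans contain $t$, hence $t^2$, and hence $1$. The third contains $1$, $L_0-L_1=3t-\kappa$ and $L_0$. So all three spans equal $R$.

\emph{The second character.} The substitution $\lambda\mapsto\omega\lambda$ permutes $\xi_1,\xi_2,\xi_3$ cyclically. It therefore fixes the unit $S=\xi_1\xi_2^2+\xi_2\xi_3^2+\xi_3\xi_1^2$. From $\xi_1\xi_2\xi_3=D$ and \eqref{product} we get
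\[
S\xi_1^2\xi_2=A_1A_2+D^2+A_1D=\mu_0+c^{-1}\lambda\mu_1+c^{-2}\lambda^2\mu_2,
\]
where
\[
\mu_0=3+(3-\kappa)t+t^2,\qquad \mu_1=\omega^2(3t-\kappa)+\kappa(1+t),\qquad \mu_2=\omega(\kappa^2-3)+3(1+t).
\]
This element and its images under $\lambda\mapsto\omega\lambda$ and $\lambda\mapsto\omega^2\lambda$ span $\langle\mu_0,\lambda\mu_1,\lambda^2\mu_2\rangle$. Consequently $S\Lambda(V_\psi)$ is the direct sum of
\[
\langle L_0\mu_0,\,tL_1\mu_2,\,tL_2\mu_1\rangle,\qquad
\lambda\langle L_0\mu_1,\,L_1\mu_0,\,tL_2\mu_2\rangle,\qquad
\lambda^2\langle L_0\mu_2,\,L_1\mu_1,\,L_2\mu_0\rangle.
\]
We must show that each of these triples is a basis of $R$. Their coefficients lie in $\mathbb Z[\kappa,\omega]$. The cubic defining $\kappa$ is irreducible over $\mathbb Q$, and hence over $\mathbb Q(\omega)$. Thus there is a ring homomorphism $\mathbb Z[\kappa,\omega]\rightarrow\mathbb F_{19}$ with $\kappa\mapsto2$ and $\omega\mapsto11$. It sends $\mu_0,\mu_1,\mu_2$ to $3+t+t^2$, $7+4t$, $14+3t$. In the basis $1,t,t^2$, the three triples reduce to the rows of
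\[
\begin{bmatrix}3&7&6\\0&4&14\\0&10&15\end{bmatrix},\qquad
\begin{bmatrix}7&18&15\\9&0&5\\0&1&12\end{bmatrix},\qquad
\begin{bmatrix}14&12&1\\2&5&3\\7&12&17\end{bmatrix}.
\]
The determinants are $7$, $18$ and $6$ in $\mathbb F_{19}$. The original determinants are therefore nonzero.

\emph{The third character.} With $S'=\xi_1^2\xi_2+\xi_2^2\xi_3+\xi_3^2\xi_1$, we have $S'\xi_1^2\xi_3=A_1A_3+D^2+A_1D$. The previous computation applies with $\omega$ and $\omega^2$ interchanged. The new determinants are the conjugates of the previous ones over $\mathbb Q(\kappa)$, so they are nonzero too.

In all three cases $\Lambda(V_\psi)=R_9$, and Lemma~\ref{lemma:symmetry} completes the proof.
\end{proof}

\subsection{Third order four dimensional tensors}
Denote the variables by $x,y,z,w$, and put $\theta=\sqrt2$. The construction rests on a factorization of $16-\lambda^8$. Let
\begin{gather*}
a=\lambda^2+2\lambda+2,\qquad b=2-\lambda^2,\qquad \rho=ab=4+4\lambda-2\lambda^3-\lambda^4,\\
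\alpha=\lambda+2,\qquad u=\lambda^2+\lambda,\qquad \gamma=(1+\theta)\lambda-\theta,\qquad v=\lambda^2-\lambda-\theta.
\end{gather*}
Then $a=\alpha+u$, $b=\alpha-u$ and $v^2+\gamma^2=(\lambda^2+2)(\lambda^2-2\lambda+2)$. Hence
\begin{equation}\label{factorization}
\alpha^2-u^2=\rho,\qquad \rho\,(v^2+\gamma^2)=16-\lambda^8.
\end{equation}
We also need the cubics
\[
u^*=(\lambda+1)u-\alpha=\lambda^3+2\lambda^2-2,\qquad
v^*=(\lambda-1)v+(1+\theta)\gamma=\lambda^3-2\lambda^2+(4+\theta)\lambda-2.
\]
Define a basis $s_0,s_1,t_0,t_1$ of $\langle x^2,y^2,z^2,w^2\rangle$ by
\[
x^2=\sigma+t_0,\qquad y^2=\sigma-t_0,\qquad z^2=4s_0+\tau,\qquad w^2=4s_0-\tau,
\]
where $\sigma=2s_0+s_1$ and $\tau=(1+\theta)t_1-\theta t_0$. As in Section~\ref{sec:companion}, the following system defines a real tensor:
\begin{equation}\label{system42}
\begin{aligned}
E_1&=\lambda s_0-s_1,&\qquad E_2&=\lambda s_1+s_1-xy,\\
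E_3&=\lambda t_0-t_1,& E_4&=\lambda t_1-t_1-\theta t_0-zw.
\end{aligned}
\end{equation}
In this subsection, $t\in R_8$ is the square root of $\rho$ with constant term $2$.

\begin{lemma}\label{lemma:42}
The system \eqref{system42} has a real jet $(\xi,l)$ of length $8$ with
\[
l=(16u^*,\ 16u,\ -t^3v^*,\ -t^3v)
\]
and with the following values at $\xi$:
\begin{equation}\label{values}
(s_0,\ s_1,\ xy)=(1,\ \lambda,\ u),\qquad (t_0,\ t_1,\ zw)=(t,\ \lambda t,\ vt).
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
\xi_1=\sqrt{\alpha+t},\qquad \xi_2=u/\xi_1,\qquad \xi_3=\sqrt{4+\gamma t},\qquad \xi_4=vt/\xi_3.
\]
The radicands have the positive constant terms $4$ and $4-2\theta$, so $\xi$ is real. By \eqref{factorization}, we have $\xi_2^2=\alpha-t$ and $\xi_4^2=4-\gamma t$ in $R_8$. This gives \eqref{values}, and the system vanishes at $\xi$.

Take differentials with respect to $x,y,z,w$. By \eqref{system42},
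\begin{equation}\label{substitution}
\begin{aligned}
ds_1&=\lambda\,ds_0-dE_1,&\qquad d(xy)&=u\,ds_0-(\lambda+1)\,dE_1-dE_2,\\
dt_1&=\lambda\,dt_0-dE_3,& d(zw)&=v\,dt_0-(\lambda-1)\,dE_3-dE_4.
\end{aligned}
\end{equation}
Differentiate the identities $(xy)^2=\sigma^2-t_0^2$ and $(zw)^2=16s_0^2-\tau^2$, evaluate at $\xi$, and substitute \eqref{substitution}. The result is
\begin{align}
u^*\,dE_1+u\,dE_2&=-\rho\,ds_0+t\,dt_0,\label{relation1}\\
t\,(v^*\,dE_3+v\,dE_4)&=-16\,ds_0+t(v^2+\gamma^2)\,dt_0.\label{relation2}
\end{align}
Subtract $\rho$ times \eqref{relation2} from $16$ times \eqref{relation1}. By \eqref{factorization}, we obtain $l\cdot dE=0$ over $R_8$.

It remains to show that the rank at $\lambda=0$ is at least $3$. Consider a tangent vector at $\xi(0)$ annihilated by all $dE_j$ and by $ds_0$. It is annihilated by $dt_0$, by \eqref{relation1}, and then by all the differentials in \eqref{substitution}. Hence it is annihilated by $d(x^2)$, $d(xy)$, $d(z^2)$ and $d(zw)$. Since $\xi_1(0)\xi_3(0)\neq0$, it is zero. The kernel of $dE$ thus has dimension at most one.
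\end{proof}

\begin{proposition}\label{prop:42}
Every monic polynomial of degree $32$ is the characteristic polynomial of a tensor in $\mathbb T(\C^4,3)$. If the polynomial is real, the tensor can be chosen real.
\end{proposition}

\begin{proof}
Let $H$ be the group of order $4$ generated by $h(x,y,z,w)=(y,x,w,-z)$. Write $x_\pm=x\pm y$ and $z_\pm=z\pm iw$. On quadratic forms, substitution of $h$ has the eigenspaces
\[
Q_1=\langle s_0,s_1,xy\rangle,\quad Q_{-1}=\langle t_0,t_1,zw\rangle,\quad
Q_{-i}=\langle x_+z_+,x_-z_-\rangle,\quad Q_{i}=\langle x_+z_-,x_-z_+\rangle,
\]
indexed by their eigenvalues. In the basis $s_0,s_1,t_0,t_1$, the matrix $h^{[2]}$ becomes $\operatorname{diag}(1,1,-1,-1)$. So $H$ fixes the tensor \eqref{system42}. Identifying a character $\psi$ with its value at $h$, we have
\[
V_\psi=Q_\psi\oplus Q_\psi\oplus Q_{-\psi}\oplus Q_{-\psi}.
\]

\emph{The characters $\pm1$.} The polynomials $u,u^*$ are coprime, because $u^*$ does not vanish at $0$ or $-1$. A common root of $v,v^*$ would be a root of $\gamma$, hence a multiple root of $16-\lambda^8$; so $v,v^*$ are coprime as well. Each pair has degrees $2$ and $3$. Therefore
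\[
\langle u,u^*\rangle\,\Pi_2=\langle v,v^*\rangle\,\Pi_2=\Pi_5.
\]
At $\xi$, the spaces $Q_1$ and $Q_{-1}$ evaluate to $\Pi_2$ and $t\Pi_2$. Thus
\[
\Lambda(V_1)=\Pi_5+\rho^2\Pi_5,\qquad \Lambda(V_{-1})=t\,(\Pi_5+\rho\Pi_5).
\]
In $R_8/\Pi_5$ we have $\rho^2=4\lambda^6+4\lambda^7$ and $\lambda\rho^2=-8\lambda^6+4\lambda^7$, so the first space is $R_8$. The second is $R_8$ because $\lambda^2\rho$ and $\lambda^3\rho$ have degrees $6$ and $7$.

\emph{The characters $\pm i$.} The jet is real, so by complex conjugation it suffices to treat $\psi=-i$. Put $c=\gamma-iv$. At $\xi$ we have
\[
x_+^2=2a,\qquad x_+x_-=2t,\qquad z_+z_-=8,\qquad z_-^2=2tc.
\]
Hence $x_+$ and $z_+$ are units, $x_-/x_+=t/a$ and $z_-/z_+=tc/4$. After division by $x_+z_+$, the space $\Lambda(V_{-i})$ becomes
\[
\langle u,u^*\rangle\langle1,bc\rangle+\langle v,v^*\rangle\langle\rho b,\rho^2c\rangle.
\]
Its eight generators
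\[
u,\quad u^*,\quad ubc,\quad u^*bc,\quad v\rho b,\quad v^*\rho b,\quad v\rho^2c,\quad v^*\rho^2c
\]
have coefficients in $\mathbb Z[\theta,i]$. Apply the homomorphism to $\mathbb F_{17}$ with $\theta\mapsto6$ and $i\mapsto4$. Listing coefficients in increasing degree, we find
\[
bc\mapsto(2,5,8,6,4),\qquad \rho b\mapsto(8,8,13,9,15,2,1),\qquad \rho^2c\mapsto(16,4,15,15,8,13,12,12).
\]
The generators reduce to the rows of
\[
\begin{bmatrix}
0&1&1&0&0&0&0&0\\
15&0&2&1&0&0&0&0\\
0&2&7&13&14&10&4&0\\
13&7&5&0&13&3&14&4\\
3&12&7&9&16&16&7&1\\
1&13&4&2&8&5&14&4\\
6&11&7&1&3&14&8&14\\
2&16&12&9&6&5&3&10
\end{bmatrix}.
\]
Eliminate successively with the pivots in positions $(2,4)$, $(1,3)$, $(5,8)$, $(8,7)$, $(3,6)$, each of which equals $1$ when it is used. In rows $4,6,7$ and columns $1,2,5$ there remains
\[
\begin{bmatrix}5&2&7\\6&7&0\\1&1&11\end{bmatrix},
\]
with determinant $8\neq0$ in $\mathbb F_{17}$. Hence $\Lambda(V_{-i})=R_8$.

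The tensor, the jet and $H$ are real, and the length $8$ is even. Both statements follow from Lemma~\ref{lemma:symmetry}.
\end{proof}

\section{Final remarks}\label{sec:remarks}

\subsection{Prescribing a part of the spectrum}
Proposition~\ref{prop:criterion} does not require the lengths of the jets to add up to $N$, so it can be used in every format.

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Let $J$ be the $n\times n$ nilpotent Jordan block with ones above the diagonal. Let $P$ be an invertible matrix whose first column consists of ones, and put $f^0=PJP^{-1}\x^{[m]}$. Define $\xi,\ell\in R_n^n$ by
\[
\xi^{[m]}=P(1,\lambda,\dots,\lambda^{n-1})^{\mathsf T},\qquad \xi(0)=(1,\dots,1)^{\mathsf T},\qquad \ell=(\lambda^{n-1},\dots,\lambda,1)P^{-1}.
\]
Let $\Gamma$ be the group of $n$-tuples of $m$th roots of unity, acting coordinatewise. We have
\[
F_{f^0}=P(\lambda I-J)P^{-1}\x^{[m]},\qquad \partial_\x F_{f^0}=P(\lambda I-J)P^{-1}\operatorname{diag}(mx_j^{m-1}).
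\]
So $(\zeta\xi,\ell)$ is a jet of length $n$ for each $\zeta\in\Gamma$. Its variation map sends $g=\sum_\beta g_\beta\x^\beta$, where $g_\beta\in\C^n$, to
\[
\Lambda_\zeta(g)=\sum_\beta\zeta^\beta\,\xi^\beta\,(\ell\cdot g_\beta).
\]
The entries of $\ell$ form a basis of $R_n$, and $\xi^\beta$ is a unit. Hence the elements $\xi^\beta(\ell\cdot g_\beta)$ range independently over $R_n$.

Two distinct monomials of degree $m$ give the same character of $\Gamma$ only if both are pure powers. So the monomials give exactly $r=\binom{n+m-1}{m}-n+1$ distinct characters, and the matrix $(\zeta^\beta)_{\zeta,\beta}$ has rank $r$. Choose $r$ linearly independent rows. The corresponding variation maps give a surjection $V\rightarrow R_n^r$, and Proposition~\ref{prop:criterion} yields $k(n,m)\geq nr$. This is the lower bound.

The upper bound comes from the torus symmetry pointed out in \cite[Section~3]{ggtv}. If $h$ is invertible and diagonal, then $\chi_{f^h}=\chi_f$: the two resultants differ by a constant factor, and both are monic. The coefficient of $x_1^{m-1}x_j$ in $f_1$ is multiplied by $h_j/h_1$, so a generic orbit has dimension $n-1$. The set of characteristic polynomials thus has dimension at most $\dim V-(n-1)$. Each of them has finitely many monic divisors, so the divisors of degree $k$ can fill $\C^k$ only if $k\leq\dim V-(n-1)$.
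\end{proof}

For $n=2$ and for $(n,m)=(3,2)$, the lower bound equals $N$. This gives a second proof of the surjectivity of $\phi$ over $\C$ in those formats.

\subsection{Open questions}
We have not settled the real version of Theorem~\ref{thm:main} for $(n,m)=(3,3)$, since neither the tensor nor the group in the proof of Proposition~\ref{prop:33} is real. This is the only undecided format over $\mathbb R$, because the dimension count of Proposition~\ref{prop:necessary} applies there too. We also do not know the exact value of $k(n,m)$ outside the list \eqref{list}. Propositions~\ref{prop:33} and \ref{prop:42} show that the lower bound of Theorem~\ref{thm:partial} is not always sharp: it gives $24$ and $28$, whereas $k(3,3)=27$ and $k(4,2)=32$.

\begin{thebibliography}{9}

\bibitem{djod00}
J.~H. Drew, C.~R. Johnson, D.~D. Olesky and P.~van den Driessche, \emph{Spectrally arbitrary patterns}, Linear Algebra Appl. 308 (2000), 121--137.

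\bibitem{f77}
S.~Friedland, \emph{Inverse eigenvalue problems}, Linear Algebra Appl. 17 (1977), 15--51.

\bibitem{ggtv}
F.~Galuppi, F.~Gesmundo, E.~T. Turatti and L.~Venturello, \emph{Characteristic polynomials and eigenvalues of tensors}, arXiv:2308.10957.

\bibitem{hhlq13}
S.~Hu, Z.-H. Huang, C.~Ling and L.~Qi, \emph{On determinants and eigenvalue theory of tensors}, J. Symbolic Comput. 50 (2013), 508--531.

\bibitem{l05}
L.-H. Lim, \emph{Singular values and eigenvalues of tensors: a variational approach}, Proc. 1st IEEE International Workshop on Computational Advances in Multi-Sensor Adaptive Processing (2005), 129--132.

\bibitem{q05}
L.~Qi, \emph{Eigenvalues of a real supersymmetric tensor}, J. Symbolic Comput. 40 (2005), 1302--1324.

\bibitem{yh17}
K.~Ye and S.~Hu, \emph{Inverse eigenvalue problem for tensors}, Commun. Math. Sci. 15 (2017), 1627--1649. Section numbers refer to arXiv:1511.05057.

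\end{thebibliography}

\end{document}
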